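\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cell{X^\circ}

\begin{document}

\title{Recognizing Schubert cells by hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about finding the Schubert cell that contains a given
point of a flag variety, when all one can observe is whether the point
lies on certain hypersurfaces. We ask how many hypersurfaces are
needed, especially if all of them must be chosen in advance.

\subsection{The problems and the main theorem}
Let $G$ be a simply connected complex simple group of rank~$r$, with
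Borel subgroup~$B$ and Weyl group~$W$. For $w\in W$, we write
$\cell_w=BwB/B$ for the Schubert cell and $X_w$ for its closure. Let
$P_1,\dots,P_r$ be the maximal parabolic subgroups containing~$B$, and
put $d_i=\dim G/P_i$.

A \emph{test} is a hypersurface in $G/B$, possibly reducible. It has
\emph{level}~$i$ if it is the preimage of a hypersurface in~$G/P_i$, and
it is \emph{pure} if it has some level. For $G=SL_n$, a test of
level~$i$ is given by a homogeneous polynomial of arbitrary degree in
the $i\times i$ flag minors. A finite family of tests is
\emph{recognizing} if any two points that lie on the same members of
the family belong to the same Schubert cell.

\begin{problem}
\label{problem:static}
\emph{(Recognition without feedback)}
What is the least size of a recognizing family of pure tests?
\end{problem}

\begin{problem}
\label{problem:adaptive}
\emph{(Recognition with feedback)}
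How many tests are needed to find the cell of a point, if each test
may depend on the outcomes of the earlier ones?
\end{problem}

\begin{problem}
\label{problem:equations}
\emph{(Equations of Schubert varieties)}
How many ample hypersurfaces are needed to cut out a given Schubert
variety in~$G/P$, as a set?
\end{problem}

Fomin and Zelevinsky~\cite{FZ} posed these questions for tests given by
individual generalized Pl\"ucker coordinates. In that setting they
obtained exponential lower bounds for the first and the third. For
instance, a recognizing family for $SL_n$ must use at least the
fraction $\frac{n-1}{n+1}$ of the $2^n-2$ coordinates
\cite[Proposition~7.3]{FZ}. Our main result is the exact answer to
Problem~\ref{problem:static} for all classical groups.

\begin{theorem}
\label{th:main}
Let $G$ be of type $A$, $B$, $C$, or~$D$. Every recognizing family of
pure tests contains at least $d_i$ tests of level~$i$, for each~$i$.
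These bounds are attained simultaneously by a family of sums of
Pl\"ucker coordinates. The least size of such a family is thus
$d_1+\cdots+d_r$, which equals
\[
\binom{n+1}{3}\ \text{ for }A_{n-1},\qquad
\frac{n^2(n+1)}{2}\ \text{ for }B_n,\,C_n,\qquad
\frac{(n-1)^2(n+2)}{2}\ \text{ for }D_n .
\]
\end{theorem}

So passing from coordinates to linear forms lowers the cost from
exponential to cubic, while passing from linear forms to forms of
arbitrary degree saves nothing further.

\subsection{Overview}
Section~\ref{sec:examples} shows both halves of the argument on the
groups $SL_4$ and~$Sp_4$. Notation and standard facts are collected in
Section~\ref{sec:prelim}.

In Section~\ref{sec:upper} we construct the family of
Theorem~\ref{th:main}, as well as a larger family that works in every
type. The lower bound is proved in Section~\ref{sec:lower}. It comes
from a dimension count on cones of lines in~$G/P_i$.
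Section~\ref{sec:mixed} drops the purity assumption for~$SL_n$: we show
that the sum of the degrees of the tests in any recognizing family is
at least $\frac12\binom{n+1}{3}$.

The last two sections are shorter complements.
Theorem~\ref{th:adaptive} answers Problem~\ref{problem:adaptive}: the
number is $\dim G/B$ in every type. Theorem~\ref{th:equations} answers
Problem~\ref{problem:equations} in terms of the Bruhat order.

\subsection{Comments}
The device of adding up all elements of the same rank in a poset is
not new. It is familiar from work on arithmetical rank by Schmitt and
Vogel~\cite{SV}, and by Bruns, Schw\"anzl and Vetter~\cite{BS,BV}; the
upper bound in Theorem~\ref{th:equations} is that construction. In
type~$A$, after rescaling the Pl\"ucker coordinates, our linear forms
are the coefficients of the Wronskians of a flag. It is classical that
the degree of the Wronskian of a space of polynomials is the dimension
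of its Schubert cell (see~\cite{EH}), and Karp~\cite{Karp} used the same
Wronskians to characterize total nonnegativity. The main contribution
here is the matching lower bound.

The number $\binom{n+1}{3}$ also occurs in \cite[Section~8]{FZ}, as the
size of the Lascoux--Sch\"utzenberger base~\cite{LS} of the symmetric
group. The Pl\"ucker coordinates used there separate generic points of
the cells. Our forms are different, and they work at every point.

The results leave two gaps. For the five exceptional groups, we do not
determine the answer to Problem~\ref{problem:static}. Also, if
arbitrary tests are allowed and are counted regardless of degree, we
know only that the least size of a recognizing family for $SL_n$ lies
between $\binom n2$ and~$\binom{n+1}{3}$.

\section{Examples: $G=SL_4$ and $G=Sp_4$}
\label{sec:examples}

For $G=SL_4$, the family of Theorem~\ref{th:main} consists of the ten
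forms
\[
p_2,\ p_3,\ p_4;\qquad p_{13},\ p_{14}+p_{23},\ p_{24},\ p_{34};\qquad
p_{124},\ p_{134},\ p_{234}.
\]
Table~\ref{table:sl4} records how the forms of level~$2$ behave
on~$\cell_w$. An entry is $0$ if the form is identically zero, $1$ if it
has no zeros, and $*$ otherwise.

\begin{table}[ht]
\begin{tabular}{c|cccc}
$\{w(1),w(2)\}$ & $p_{13}$ & $p_{14}+p_{23}$ & $p_{24}$ & $p_{34}$\\
\hline
$12$ & $0$ & $0$ & $0$ & $0$\\
$13$ & $1$ & $0$ & $0$ & $0$\\
$14$ or $23$ & $*$ & $1$ & $0$ & $0$\\
$24$ & $*$ & $*$ & $1$ & $0$\\
$34$ & $*$ & $*$ & $*$ & $1$
\end{tabular}
\medskip
\caption{The tests of level 2 in type $A_3$}
\label{table:sl4}
\end{table}

These four forms do not identify the cell in the Grassmannian.
However, the position of the last nonzero value gives $w(1)+w(2)$. The
other two levels give $w(1)$ and $w(1)+w(2)+w(3)$, and the three
numbers determine~$w$.

To see why four tests of level~$2$ are needed, follow the chain
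$12<13<14<24<34$. At each step there are flags, in the two
corresponding cells, that differ only in their $2$-dimensional members.
No test of another level separates them. Taking these flags in general
position, we find a test that contains the smaller Schubert variety of
the Grassmannian but not the larger one. The four steps give four
different tests.

For $G=Sp_4$ this reasoning is not enough. Order a symplectic basis as
$e_{-2},e_{-1},e_1,e_2$, with $e_j$ dual to~$e_{-j}$. If two flags differ
only at level~$1$, then their points in $G/P_1=\PP^3$ span an isotropic
line. The line through $e_{-1}$ and $e_1$ is not isotropic, so a chain
of coordinate lines yields only two tests. The third one is found by
using all isotropic lines through~$e_{-2}$ at once. They fill the plane
$\langle e_{-2},e_{-1},e_1\rangle$, and it takes two tests to isolate a
point in a plane. The step from $e_1$ to $e_2$ supplies a further test,
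which contains the whole plane.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Pl\"ucker coordinates}
Fix a maximal torus in~$B$. Let $\alpha_i$, $s_i$ and $\omega_i$ be the
simple roots, simple reflections and fundamental weights, numbered as
in~\cite{Bourbaki}, and let $\rho^\vee$ be half the sum of the positive
coroots. For $J\subset[1,r]$, let $W_J$ be generated by the $s_j$ with
$j\in J$, and let $W^J$ be the set of minimal representatives of the
cosets in~$W/W_J$. Write $R(i)$ for the set of positive roots
involving~$\alpha_i$, so that $|R(i)|=d_i$.

The Schubert cells of $G/P_i$ are the orbits $By_\gamma$ of the
torus-fixed points $y_\gamma$, where $\gamma\in W\omega_i$. Inclusion of
their closures defines the Bruhat order on $W\omega_i$. We put
$\ell(\gamma)=\dim By_\gamma$; explicitly,
\begin{equation}
\label{eq:length}
\ell(w\omega_i)=\#\{\alpha\in R(i): w\alpha<0\}.
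\end{equation}
Embed $G/P_i$ in the projectivization of the $i$th fundamental
representation. The \emph{Pl\"ucker coordinate} $p_\gamma$ is the
coordinate along the one-dimensional weight space of weight~$\gamma$.
We need two known facts.

\begin{lemma}[{\cite[Lemma~3.4]{FZ}}]
\label{lem:vanish}
Let $x\in\cell_w$ and $\gamma\in W\omega_i$. Then $p_\gamma(x)\neq0$ if
$\gamma=w\omega_i$, and $p_\gamma(x)=0$ if $\gamma\not\le w\omega_i$.
\end{lemma}

\begin{lemma}[{Deodhar~\cite{Deodhar}; see \cite[Theorem~2.6.1]{BB}}]
\label{lem:deodhar}
For $u,w\in W^J$, the relation $u\le w$ is equivalent to
$u\omega_i\le w\omega_i$ for all $i\notin J$.
\end{lemma}

For $A\subset W\omega_i$, put $f_A=\sum_{\gamma\in A}p_\gamma$. The
next statement follows at once from Lemma~\ref{lem:vanish}.

\begin{lemma}
\label{lem:sum}
Let $x\in\cell_w$, and suppose that no element of $A\subset W\omega_i$
is strictly smaller than $w\omega_i$. Then $f_A(x)\neq0$ if and only if
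$w\omega_i\in A$.
\end{lemma}

\subsection{Hypersurfaces and curves}
An \emph{$i$-curve} is a translate of $X_{s_i}\cong\PP^1$ by an element
of~$G$. Each point of $G/B$ lies on exactly one $i$-curve. The
projection to $G/P_j$ contracts every $i$-curve when $j\neq i$. The
projection to $G/P_i$ maps it isomorphically onto a line; the lines
obtained in this way will be called \emph{$i$-lines}.

A test $H$, viewed as a reduced divisor, has a class
$\sum_i\deg_i(H)\,\omega_i$ with $\deg_i(H)\ge0$. Its \emph{degree} is
$\sum_i\deg_i(H)$. The number $\deg_i(H)$ is the intersection number of
$H$ with an $i$-curve. Hence, if $\deg_i(H)=0$, then each $i$-curve is
either contained in $H$ or disjoint from it.

Flag varieties are smooth, so their hypersurfaces are locally
principal. We can therefore use Krull's theorem in the following form:
every irreducible component of the intersection of an irreducible
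subvariety $K$ with $c$ hypersurfaces has dimension at least
$\dim K-c$.

\section{Short recognizing families}
\label{sec:upper}

For $i\in[1,r]$ and $s\in[1,d_i]$, define
\begin{equation}
\label{eq:forms}
f_{i,s}=\sum_{\gamma\in W\omega_i,\ \ell(\gamma)=s}p_\gamma .
\end{equation}
Let $x\in\cell_w$. Since $\ell$ is strictly increasing in the Bruhat
order, Lemma~\ref{lem:sum} gives
\begin{equation}
\label{eq:last}
\ell(w\omega_i)=\max\{s: f_{i,s}(x)\neq0\},
\end{equation}
where the maximum of the empty set is~$0$. It remains to recover $w$
from these numbers.

\begin{lemma}
\label{lem:injective}
If $G$ is of classical type, then an element $w\in W$ is determined by
the numbers $a_i=\ell(w\omega_i)$, $i\in[1,r]$.
\end{lemma}

\begin{proof}
Consider first the types $A$, $B$ and~$C$. Suppose that $u$ and $w$
give the same numbers, and that $u\omega_j=w\omega_j$ for $j<i$. Then
$w^{-1}u\in W_{[i,r]}$. In these types, every weight in
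$W_{[i,r]}\omega_i$ other than $\omega_i$ is the image of $\omega_i$
under a reflection \cite[Corollary~4.7]{FZ}. So $u\omega_i$ and
$w\omega_i$ are comparable. As they have the same length, they are
equal. By induction on~$i$, we get $u=w$.

Now let $G$ be of type~$D_n$. It suffices to recover the vector
$w^{-1}\rho^\vee=(z_1,\dots,z_n)$, whose entries have absolute values
$0,1,\dots,n-1$ in some order. A root $\alpha$ satisfies $w\alpha<0$
exactly when it is negative on this vector. Put $a_0=0$ and
$R(0)=\emptyset$. For $k\le n-2$, the set $R(k)$ arises from $R(k-1)$ by
adding the roots $\varepsilon_k\pm\varepsilon_j$ with $j>k$ and removing
the roots $\varepsilon_j-\varepsilon_k$ with $j<k$. Thus
\eqref{eq:length} gives
\begin{equation}
\label{eq:typeD}
a_k-a_{k-1}=\#\{(j,\pm): j>k,\ z_k\pm z_j<0\}-\#\{j<k: z_j<z_k\}.
\end{equation}

Suppose that $z_1,\dots,z_{k-1}$ are known, and let
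$b_0<\cdots<b_{n-k}$ be the unused absolute values. The first count in
\eqref{eq:typeD} is $n-k-c$ if $z_k=b_c$, and $n-k+c$ if $z_k=-b_c$. It
is therefore strictly decreasing in~$z_k$, apart from a tie between
$-b_0$ and $b_0$ when $b_0>0$. The second count is weakly increasing
in~$z_k$. Moreover it breaks the tie: if $b_0>0$, then $z_j=0$ for some
$j<k$. So the right-hand side of \eqref{eq:typeD} is strictly
decreasing in~$z_k$, and it determines~$z_k$.

We have now found $z_1,\dots,z_{n-2}$. For $i=n-1,n$, the weight
$\omega_i$ is minuscule, so
$a_i=\langle\omega_i,\rho^\vee-w^{-1}\rho^\vee\rangle$. These two
equations give $z_{n-1}-z_n$ and $z_{n-1}+z_n$.
\end{proof}

Together with \eqref{eq:last}, this proves the upper bound in
Theorem~\ref{th:main}.

\begin{proposition}
\label{prop:upper}
If $G$ is of classical type, then the $d_1+\cdots+d_r$ linear forms
\eqref{eq:forms} define a recognizing family.
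\end{proposition}

A variant of the construction applies to every group.

\begin{proposition}
\label{prop:height}
In any type, there is a recognizing family of sums of Pl\"ucker
coordinates whose size is at most the sum of the heights of the
positive roots.
\end{proposition}

\begin{proof}
In \eqref{eq:forms}, replace $\ell(\gamma)$ by
$\langle\omega_i-\gamma,\rho^\vee\rangle$. This function is also
strictly increasing in the Bruhat order, and its values are integers
between $0$ and $2\langle\omega_i,\rho^\vee\rangle$. The analogue of
\eqref{eq:last} gives $\langle\omega_i,w^{-1}\rho^\vee\rangle$ for
all~$i$, and hence gives~$w$. The number of forms is at most
$\langle 2\sum_i\omega_i,\rho^\vee\rangle$, and $2\sum_i\omega_i$ is the
sum of the positive roots.
\end{proof}

\section{On the number of tests of a given level}
\label{sec:lower}

In this section we fix a recognizing family of pure tests and a
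level~$i$, and regard the tests of level $i$ as hypersurfaces
in~$G/P_i$. For a subset or a point $K$ of $G/P_i$, let $t(K)$ be the
number of these hypersurfaces that contain~$BK$. We will show that
$t(y_{\omega_i})\ge d_i$ when $G$ is classical.

\begin{lemma}
\label{lem:cone}
Let $K\subset G/P_i$ be an irreducible closed subvariety which is a
union of $i$-lines through a point~$y$, and suppose that
$K\cap By=\{y\}$. If a dense subset of $K$ lies in the orbit~$Bz$, then
\[
t(y)\ge t(z)+\dim K .
\]
\end{lemma}

\begin{proof}
We have $t(K)=t(z)$. The orbit $By$ is irreducible. So, after
translating $K$ and $y$ by an element of~$B$, we may assume that the only
tests of level $i$ through $y$ are the $t(y)$ tests that contain~$By$.
At least $t(z)$ of them contain~$K$.

Suppose that $t(y)-t(z)<\dim K$. By Krull's theorem, $y$ is not an
isolated point of the intersection of $K$ with the tests through~$y$.
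The other tests of level $i$ miss a neighborhood of~$y$. Hence some
point $y'\in K$, different from~$y$, lies on exactly the same tests of
level $i$ as~$y$.

The points $y$ and $y'$ lie on an $i$-line, so they lift to points $x$
and $x'$ on an $i$-curve. For $j\neq i$, these lifts have the same image
in~$G/P_j$. Thus no test in the family separates $x$ from~$x'$. But
$y'\notin By$, so $x$ and $x'$ belong to different Schubert cells. This
is a contradiction.
\end{proof}

The following proposition completes the proof of
Theorem~\ref{th:main}.

\begin{proposition}
\label{prop:lower}
If $G$ is of classical type, then $t(y_{\omega_i})\ge d_i$.
\end{proposition}

\begin{proof}
We exhibit a sequence of cones whose dimensions add up to~$d_i$.

\smallskip\noindent
\textbf{Case 1.} \emph{Type $A$, or type $D_n$ with $i\in\{n-1,n\}$.}
Here $\omega_i$ is minuscule, and its stabilizer in $W$ acts
transitively on~$R(i)$. Let $\delta\in W\omega_i$ with
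$\ell(\delta)<d_i$. There is a simple root $\alpha_j$ with
$\langle\delta,\alpha_j^\vee\rangle=1$, and then
$\ell(s_j\delta)=\ell(\delta)+1$. By transitivity, we can choose
$v\in W$ with $v\omega_i=\delta$ and $v\alpha_i=\alpha_j$.

The $i$-curve through $vB$ is then an orbit of the subgroup $SL_2$
attached to~$\alpha_j$. Its image in $G/P_i$ consists of $y_\delta$ and
an affine line inside $By_{s_j\delta}$. Lemma~\ref{lem:cone} gives
$t(y_\delta)\ge t(y_{s_j\delta})+1$. Starting from $\delta=\omega_i$, we
can take $d_i$ such steps.

\smallskip
In the remaining cases $G$ has type $B_n$, $C_n$ or~$D_n$, and $G/P_i$
is the variety of isotropic $i$-dimensional subspaces of the standard
representation. Choose a basis $e_j$ indexed by $j\in[-n,n]$, where
$j=0$ occurs only in type~$B$. We arrange that the form pairs $e_j$ with
$e_{-j}$, and that the Borel subgroup is upper triangular.

The \emph{jumps} of a subspace are the largest indices that occur in
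its nonzero vectors. They are constant on $B$-orbits, and every
$B$-orbit contains a coordinate subspace. So two points of $G/P_i$ lie
in the same orbit if and only if they have the same jumps.

Put $m=n-i$. For $a\in[m,n]$, let
\[
U_a=E_a\oplus F_a,\qquad E_a=\langle e_{-a},\dots,e_{-m-1}\rangle,
\qquad F_a=\langle e_{a+1},\dots,e_n\rangle .
\]
Then $U_n=y_{\omega_i}$. We compare $t(U_a)$ with $t(U_{a-1})$ for
$a>m$.

\smallskip\noindent
\textbf{Case 2.} \emph{Type $B_n$ or $C_n$ with $m\ge1$, or type $D_n$
with $m\ge2$.}
An $i$-line consists of all subspaces lying between two given nested
isotropic subspaces of dimensions $i-1$ and $i+1$. The isotropic
one-dimensional subspaces $\Lambda$ of $\langle e_j:|j|\le m\rangle$
form an irreducible projective variety. Its dimension is $q=2m-1$ in
types $B$ and~$C$, and $q=2m-2$ in type~$D$. Let $K$ be the union of
the $i$-lines
\[
\{U:\ E'\oplus F_a\subset U\subset U_a\oplus\Lambda\},
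\]
taken over all such $\Lambda$ and all hyperplanes $E'\subset E_a$.
These lines pass through~$U_a$. The set $K$ is closed and irreducible,
being the image of a $\PP^1$-bundle over an irreducible projective
variety. A point $U\neq U_a$ of $K$ determines $E'$ and~$\Lambda$, so
$\dim K=a-m+q$.

Every such $U$ has a jump in $[-m,m]$, and therefore does not lie
in~$BU_a$. For general $U\in K$, the hyperplane $E'$ does not contain
$e_{-a}$, and the new jump is~$m$. So $U$ lies in the orbit of
\[
U'=E_{a-1}\oplus\langle e_m\rangle\oplus F_a ,
\]
and Lemma~\ref{lem:cone} gives $t(U_a)\ge t(U')+a-m+q$.

Next, the subspace $E_{a-1}\oplus\langle e_m,e_a\rangle\oplus F_a$ is
isotropic. Together with $E_{a-1}\oplus F_a$ it defines an $i$-line
through~$U'$, all of whose other points lie in~$BU_{a-1}$. Applying
Lemma~\ref{lem:cone} again, we get $t(U')\ge t(U_{a-1})+1$. Summation
over $a\in[m+1,n]$ yields
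\[
t(U_n)\ge\binom{i+1}{2}+i(q+1).
\]
The right-hand side is $2im+\binom{i+1}{2}$ in types $B$ and~$C$, and
$2im+\binom i2$ in type~$D$. In each case it equals~$d_i$.

\smallskip\noindent
\textbf{Case 3.} \emph{Type $B_n$ or $C_n$ with $m=0$.}
Now an $i$-line consists of all maximal isotropic subspaces containing
a given isotropic subspace of dimension $n-1$. Let $K$ be the union of
the $i$-lines attached to the subspaces $E'\oplus F_a$, where $E'$ runs
over the hyperplanes in~$E_a$. As before, $K$ is closed and
irreducible, and $\dim K=a$.

Given $E'$, let $u$ span its orthogonal complement in
$\langle e_1,\dots,e_a\rangle$. A point $U\neq U_a$ of the corresponding
line contains a vector $u+u'$, where $u'$ involves only indices $\le0$.
So $U$ has a jump in $[1,a]$, and $U\notin BU_a$. For general $E'$, this
jump is $a$ and $e_{-a}\notin E'$, so that $U\in BU_{a-1}$.
Lemma~\ref{lem:cone} gives $t(U_a)\ge t(U_{a-1})+a$. Hence
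$t(U_n)\ge\binom{n+1}{2}=d_n$.
\end{proof}

\section{Tests that mix several levels}
\label{sec:mixed}

A test that is not pure can be useful at several levels at once. For
$G=SL_n$, we show that this can reduce the total degree of a
recognizing family by at most a factor of two.

\begin{proposition}
\label{prop:mixed}
Let $G=SL_n$ and $k\in[1,n-1]$. Every recognizing family contains at
least $\lceil k/2\rceil(n-k)$ tests $H$ with $\deg_k(H)>0$.
Consequently, the degrees of its tests add up to at least
$\frac12\binom{n+1}{3}$.
\end{proposition}

\begin{proof}
Let $w<ws_k$. The $k$-curve through a point $x\in\cell_{ws_k}$ meets
$\cell_w$ in a single point~$x'$, and $x\mapsto x'$ is a surjective
morphism. We can therefore choose $x$ so that each of $x$ and $x'$ lies
only on the tests that contain its entire cell. Some test $H$ separates
$x$ from~$x'$. Then $\deg_k(H)>0$, and $H$ contains $X_w$ but
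not~$X_{ws_k}$. Along a chain in the Bruhat order, different steps of
the form $w<ws_k$ give different tests. So it suffices to find a chain
with $\lceil k/2\rceil(n-k)$ such steps.

Call a step $w<ws_k$ an \emph{exchange $(a,b)$} if $w(k)=a$ and
$w(k+1)=b$. It replaces $a$ by $b$ in the set $I=w([1,k])$, and leaves
$b$ in position $k$ and $a$ in position $k+1$. Suppose that afterwards
we are given $a'\in I$ and $b'\notin I$ with
\begin{equation}
\label{eq:overlap}
a'<b',\qquad a'\le b,\qquad b'\ge a .
\end{equation}
Transpose the values $a'$ and $b$ if they differ, and then the values
$a$ and $b'$ if they differ. Both moves go up in the Bruhat order and
preserve~$I$. After them, the exchange $(a',b')$ can be performed.

Start from the identity permutation. For $c=k,k-1,\dots,1$ in turn, we
replace the element $c$ of $I$ by $c+n-k$. If $k-c$ is even, use the
$n-k$ exchanges
\[
(c,c+1),\ (c+1,c+2),\ \dots,\ (c+n-k-1,\,c+n-k).
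\]
If $k-c$ is odd, use the single exchange $(c,\,c+n-k)$. Any two
consecutive exchanges in this list satisfy \eqref{eq:overlap}, so the
list is realized by a chain. It contains at least
$\lceil k/2\rceil(n-k)$ exchanges. The last assertion follows from
$\sum_k k(n-k)=\binom{n+1}{3}$.
\end{proof}

\section{Recognition with feedback}
\label{sec:adaptive}

For the types $A$, $B$, $C$ and $G_2$, the next theorem follows from
\cite[Sections~4--5]{FZ}, where individual Pl\"ucker coordinates suffice.
With sums of coordinates, it holds in every type.

\begin{theorem}
\label{th:adaptive}
Let $N=\dim G/B$.

\emph{(1)} Every Schubert cell $\cell_w$ is defined by $N-\ell(w)$
equations of the form $f_A=0$, together with the $r$ inequalities
$p_{w\omega_i}\neq0$.

\emph{(2)} With feedback, the cell of any point can be found by at most
$N$ tests of the form $f_A=0$. No procedure using arbitrary tests has a
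smaller worst case.
\end{theorem}

\begin{proof}
Let $\mathcal U_i$ be the set of minimal coset representatives for
$W_{[i,r]}/W_{[i+1,r]}$. We first renumber the simple reflections so
that, for all $i$ and all $s\ge1$,
\begin{equation}
\label{eq:thin}
\#\{u\in\mathcal U_i:\ell(u)=s\}\le2^{s-1}.
\end{equation}
It is enough to find one suitable node in each connected Dynkin
diagram. In types $A$, $B$, $C$ and $G_2$, the first node gives one
element of each length. In type $D_n$ with $n\ge4$ the same is true,
except that there are two elements of length $n-1$. For the other
types, put $[m]=1+q+\cdots+q^{m-1}$. The degrees of the Weyl groups
give the following length generating functions:
\[
\begin{array}{ll}
E_6/D_5:\ [9](1+q^4+q^8), & E_7/E_6:\ [14](1+q^5)(1+q^9),\\[2pt]
E_8/E_7:\ [30](1+q^6)(1+q^{10})(1+q^{12}),\quad & F_4/B_3:\ [12](1+q^4).
\end{array}
\]
Here the coefficients equal $1$ up to degree $3$ and never exceed~$8$.
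This establishes~\eqref{eq:thin}.

Every $w\in W$ factors uniquely as $u_1\cdots u_r$ with
$u_i\in\mathcal U_i$, and $\ell(w)=\sum_i\ell(u_i)$. If $N_i$ is the
largest length in $\mathcal U_i$, then $\sum_iN_i=N$. Let
$x\in\cell_w$, and suppose that $v=u_1\cdots u_{i-1}$ is already known.
Put
\[
A_s=\{vu\omega_i: u\in\mathcal U_i,\ \ell(u)=s\}.
\]
By Lemma~\ref{lem:deodhar} with $J=[i+1,r]$, for $u,u'\in\mathcal U_i$
the relation $vu'\omega_i\le vu\omega_i$ implies $vu'\le vu$. It
therefore implies that $u'=u$ or $\ell(u')<\ell(u)$. In particular,
Lemma~\ref{lem:sum} applies to every subset of $A_s$ with
$s\ge\ell(u_i)$.

To find~$u_i$, test $f_{A_s}$ for $s=N_i,N_i-1,\dots,1$, stopping at the
first nonzero value. If there is none, then $u_i=e$. Otherwise we stop
at $s=\ell(u_i)$, after $N_i-s+1$ tests. By \eqref{eq:thin}, repeated
halving of $A_s$ then finds $u_i$ with at most $s-1$ further tests. So
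stage $i$ uses at most $N_i$ tests, which proves the upper bound
in~(2).

For (1), impose at each stage the equations $f_{A_s}=0$ for
$\ell(u_i)<s\le N_i$ and the inequality $p_{w\omega_i}\neq0$. These
conditions hold on~$\cell_w$. Conversely, suppose that they hold at a
point of $\cell_{w'}$, where $w'=u_1\cdots u_{i-1}u'_i\cdots u'_r$. The
equations give $\ell(u_i')\le\ell(u_i)$, and the inequality gives
$vu_i\omega_i\le vu'_i\omega_i$. Hence $u_i'=u_i$, and induction gives
$w'=w$.

Finally, run any correct procedure on the point $\cell_e$. The inputs
that produce the same answers form an open subset of the intersection
of those tests that were found to contain this point. That subset must
be the single point~$\cell_e$. By Krull's theorem, at least $N$ tests
were made.
\end{proof}

\section{On the number of hypersurfaces cutting out a Schubert variety}
\label{sec:equations}

Let $P\neq G$ be the parabolic subgroup with Weyl group~$W_J$. In this
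section $X_w$ and $\cell_w$, for $w\in W^J$, denote Schubert varieties
and cells in~$G/P$.

\begin{theorem}
\label{th:equations}
Let $Y\subsetneq X_v$ be a union of Schubert varieties, and put
\[
c=\ell(v)-\min\{\ell(u): u\in W^J,\ u\le v,\ X_u\not\subset Y\}.
\]
The least number of ample hypersurfaces in $G/P$ whose intersection with
$X_v$ is $Y$ equals $c+1$. Moreover, the coherent cohomological
dimension of $X_v\setminus Y$ equals~$c$.
\end{theorem}

\begin{proof}
For $u\in W^J$, the product $p_u=\prod_{i\notin J}p_{u\omega_i}$ is a
section of an ample line bundle that does not depend on~$u$. By
Lemmas~\ref{lem:vanish} and~\ref{lem:deodhar}, it has no zeros on
$\cell_u$, and it vanishes on $\cell_w$ unless $u\le w$. For
$s\in[\ell(v)-c,\ell(v)]$, let $F_s$ be the sum of the $p_u$ over all
$u\le v$ with $\ell(u)=s$ and $X_u\not\subset Y$.

Each $F_s$ vanishes on~$Y$. On a cell $\cell_w\subset X_v\setminus Y$, we
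have $F_{\ell(w)}=p_w\neq0$. So these $c+1$ sections cut out~$Y$. They
also cover $X_v\setminus Y$ by $c+1$ affine open sets, so its
cohomological dimension is at most~$c$.

Conversely, choose $u$ attaining the minimum. The intersection $Z$ of
$X_v$ with the opposite Schubert variety of~$u$ is a projective variety
of dimension $\ell(v)-\ell(u)=c$; see~\cite{Richardson}. It meets only
cells $\cell_w$ with $w\ge u$, so it is disjoint from~$Y$. Any $c$ ample
hypersurfaces have a common point on~$Z$, and hence do not cut out~$Y$.
Finally, $Z$ is closed in $X_v\setminus Y$ and has cohomological
dimension~$c$.
\end{proof}

If $P$ is maximal, then every hypersurface in $G/P$ is ample. Since
$W^J$ is a graded poset with a largest element, taking $X_v=G/P$ gives
the following.

\begin{corollary}
Let $P$ be maximal. A Schubert variety $X_w\subsetneq G/P$ is a
set-theoretic complete intersection of hypersurfaces if and only if $w$
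is the only element of its length in~$W^J$.
\end{corollary}

As an example, take the Schubert variety in the flag manifold of
$\CC^{4k}$ considered in \cite[Proposition~6.3]{FZ}. Defining it
requires at least $\binom{2k}{k}$ Pl\"ucker coordinates. It is the
preimage of the $B$-fixed point of the Grassmannian of $2k$-planes, so it
is cut out by the $4k^2$ linear forms $f_{2k,s}$. This number is its
codimension.

\end{document}
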